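\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Lthm}{Theorem}
\renewcommand{\theLthm}{\Alph{Lthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\rat}{\dashrightarrow}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title[Nowhere vanishing $1$-forms and vector fields]{A short proof of the splitting theorem for varieties with nowhere vanishing $1$-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
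Church proved that a smooth projective variety with a good minimal model and $g$ pointwise linearly independent $1$-forms is birational to a smooth isotrivial family over an abelian variety of dimension at least $g$. We give a short proof. The $\partial\dbar$-lemma, applied on one cyclic cover, turns a $1$-form without zeros into a vector field along the Iitaka fibration, and these vector fields yield an action of an abelian variety. We use neither the theorem of Popa and Schnell nor the structure theory of $K$-trivial varieties.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Popa and Schnell \cite{PS14} proved that every holomorphic $1$-form on a smooth projective variety of general type has a zero. Hao and Schreieder \cite{HS21} conjectured a geometric reason: a variety carrying a $1$-form without zeros should have a birational model that is smooth over a nonzero abelian variety. Following work on large Kodaira dimension \cite{Hao23, CCH23}, Church proved this for varieties with a good minimal model \cite[Theorem~A, Theorem~3.6]{Chu24}. Our purpose is to give a simpler proof of his theorem.

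\begin{Lthm}[Church]\label{thm:A}
Let $X$ be a smooth projective variety with a good minimal model, and let $f : X \to A$ be a morphism to an abelian variety. Suppose that $A$ carries $g$ holomorphic $1$-forms whose pullbacks are linearly independent at every point of $X$. Then there exist
\begin{enumerate}
\item a quotient $q : A \to B$ with connected kernel and $\dim B \ge g$,
\item an isogeny $B' \to B$ with kernel $G$ and a smooth projective $G$-scheme $Z$,
\item a birational map $X \rat X' := Z \times^G B'$ identifying $q \circ f$ with the projection $X' \to B$.
\end{enumerate}
In particular, $X'$ is a smooth projective variety and $X' \times_B B' \cong Z \times B'$, so that $X' \to B$ is smooth, isotrivial, and trivialized by an isogeny.
\end{Lthm}

If $f$ is smooth, then $g = \dim A$ is allowed and $B = A$. This is \cite[Conjecture~1.8]{HS21} for such $X$.

\begin{example}
The scheme $Z$ is connected exactly when the general fiber of $q \circ f$ is. This cannot always be arranged. If $f$ is multiplication by $2$ on an elliptic curve and $g = 1$, then $q$ must be an isomorphism and $Z$ consists of four points.
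\end{example}

Two further results of Church follow with little extra work. The first is \cite[Conjecture~B]{CCH23} for good minimal models; see \cite[\S4.3]{Chu24} and \cite[Theorem~1.2]{HWZ24}. The second is \cite[Theorem~5.1]{Chu24}.

\begin{Lthm}\label{thm:B}
If $K_X$ is semiample in Theorem~\ref{thm:A}, then $X \rat X'$ can be taken to be an isomorphism. In particular, $X$ then has a smooth isotrivial morphism to an abelian variety whose dimension is the largest number of pointwise linearly independent $1$-forms on $X$.
\end{Lthm}

\begin{Lthm}\label{thm:C}
In Theorem~\ref{thm:A}, assume a good minimal model not for $X$ but for a smooth projective base $X_0$ of its maximal rationally connected fibration. Then the conclusion holds for the induced morphism $X_0 \to A$.
\end{Lthm}

Besides Church's proof of Theorem~\ref{thm:A}, there is one by Hao, Wang, and Zhang \cite{HWZ24}, and Pietig \cite{Pie26} has proved a K\"ahler analogue. All three arguments have the same three stages. First, the theorem of Popa and Schnell shows that the Iitaka fibers have large image in $A$. Its proofs rest on Hodge modules \cite{PS14} or on Simpson's description of cohomology jump loci \cite{Vil22}. Second, the fibers are split by the structure theorem for the Albanese map of a singular $K$-trivial variety \cite{Kaw85, Amb05, Xu20}. Third, the splittings are assembled over the base. For this, \cite{Chu24} uses relative Picard and automorphism schemes and Du Bois singularities, \cite{HWZ24} uses polarized Isom schemes, and \cite{Pie26} uses Saito's decomposition theorem.

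We replace the first two stages by one direct construction (Theorem~\ref{thm:field}). Let $\omega$ be a $1$-form without zeros on an $n$-fold $X$, and let $\sigma$ be an $m$-th root of a general $m$-canonical form. It is a holomorphic $n$-form on a cyclic cover of $X$. The $\partial\dbar$-lemma shows that $\sigma = \omega \wedge \eta$ for a holomorphic $(n-1)$-form $\eta$, which we may take in the same eigenspace as $\sigma$. The ratio $v = \eta/\sigma$ is then a rational vector field on $X$ with $\omega(v) = 1$, and one integral shows that it is tangent to the Iitaka fibers. The third stage reduces to Poincar\'e reducibility over the function field of the base (Proposition~\ref{prop:split}).

Several ingredients are borrowed. Pulling back a twisted Koszul complex to a cyclic cover comes from \cite{PS14}, which adapts a construction of Viehweg and Zuo \cite{VZ01}. There the twist involves an ample bundle on $A$, in preparation for generic vanishing; we twist by $K_X$ alone. The second half of Lemma~\ref{lem:division} is a case of the degeneration theorem of Green and Lazarsfeld \cite[\S3]{GL87}, which we prove directly. The tangency argument is a variant of the covering proofs of vanishing theorems \cite{EV92}. Passing between forms and vector fields is classical when $K_X$ is torsion (see \cite{Xu20}), and splitting a variety by the action of an abelian variety goes back to Nishi and Matsumura \cite{Mat63}. We choose $B$ and compactify as in \cite{CCH23, Chu24}. What appears to be new is Theorem~\ref{thm:field} and its use here. Church's decomposition theorem for families of pairs \cite[Theorem~2.1]{Chu24} and its application to a conjecture of Meng and Popa are neither used nor reproved.

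\medskip
\textbf{Conventions.} Varieties are integral, and are defined over $\CC$ unless another field is named. A \emph{good minimal model} of $X$ is a birational projective variety $Y$ with $\mathbb{Q}$-factorial terminal singularities and $K_Y$ semiample. A \emph{vector field} is a derivation of the structure sheaf over the ground field, and $\iota_v$ denotes contraction with $v$. We write $Z \times^G B'$ for the quotient of $Z \times B'$ by the free action $\gamma \cdot (z,b) = (\gamma \cdot z, b - \gamma)$. We rely on the following standard facts.

\begin{enumerate}
\item[(F1)] On a compact K\"ahler manifold, the holomorphic $p$-forms are the harmonic $(p,0)$-forms, and a $\partial$-closed form is uniquely the sum of a harmonic form and a $\partial$-exact form. A $d$-closed, $\partial$-exact form of type $(a,b)$ equals $\partial\dbar\gamma$ for some $\gamma$ of type $(a-1,b-1)$ \cite[\S6.1]{Voi02}.
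\item[(F2)] A reduced projective scheme with an action of a finite group has an equivariant projective resolution that is an isomorphism over the smooth locus \cite[Chapter~3]{Kol07}.
\item[(F3)] A normal cyclic cover of a smooth variety, branched along a simple normal crossing divisor, has quotient singularities \cite[\S3]{EV92}. These are rational \cite[Proposition~5.15]{KM98}, so resolving them does not change the cohomology of $\cO$.
\item[(F4)] For a projective variety $F$ over a field $k$ of characteristic zero, $\Aut^0_{F/k}$ is a smooth connected algebraic group whose Lie algebra is the space of vector fields on $F$ \cite{MO67}. By Chevalley's theorem, such a group is an abelian variety unless it contains $\mathbb{G}_a$ or $\mathbb{G}_m$ over $\bar k$.
\item[(F5)] A rational map from a smooth variety to an abelian variety is a morphism. A family of homomorphisms between two fixed abelian varieties, parametrized by a geometrically integral variety, is constant (rigidity). An abelian subvariety has a complement up to isogeny over the same field (Poincar\'e reducibility). See \cite[\S\S2, 3, 12]{Mil86}.
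\end{enumerate}

\section{Construction of the Vector Field}\label{sec:field}

This section produces a vector field from a $1$-form without zeros. No minimal model is needed.

\begin{theorem}\label{thm:field}
Let $X$ be a smooth projective variety and $\omega$ a holomorphic $1$-form on $X$ without zeros. Let $m \ge 2$ satisfy $H^0(X, mK_X) \ne 0$, and let $s \in H^0(X, mK_X)$ be general. Then there is a rational vector field $v$ on $X$ such that
\begin{enumerate}
\item $\omega(v) = 1$,
\item $v$ is regular on every smooth variety $U$ birational to $X$ on which the pluricanonical form $s$ has neither zeros nor poles,
\item $v(s'/s) = 0$ for every $s' \in H^0(X, mK_X)$.
\end{enumerate}
\end{theorem}

\begin{remark}
If $X$ were of general type, then for large $m$ property (3) would force $v = 0$, contradicting (1). So this section also reproves the result of Popa and Schnell quoted at the start of the paper.
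\end{remark}

\subsection{Division by a $1$-Form}

We keep the letter $\omega$ for pullbacks of $\omega$. These may well have zeros.

\begin{lemma}\label{lem:division}
Let $\omega$ be a holomorphic $1$-form without zeros on a complex manifold $X$. Let $L$ be a line bundle on $X$, and let $e \in H^0(X, \Omega_X^p \otimes L^{-1})$, with $p \ge 1$, satisfy $\omega \wedge e = 0$. Let $\pi : V \to X$ be a holomorphic map from a compact K\"ahler manifold, and let $t \in H^0(V, \pi^* L)$. Then the holomorphic $p$-form $\sigma = t \cdot \pi^* e$ equals $\omega \wedge \eta$ for some $\eta \in H^0(V, \Omega_V^{p-1})$.
\end{lemma}

\begin{proof}
We first divide in $C^\infty$ forms. Choose a $C^\infty$ vector field $\xi$ of type $(1,0)$ on $X$ with $\omega(\xi) = 1$. An $L^{-1}$-valued form $b$ with $\omega \wedge b = 0$ satisfies $b = \omega \wedge \iota_\xi b$. Put $b_0 = \iota_\xi e$ and $b_{j+1} = \iota_\xi \dbar b_j$. Then
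\[ \omega \wedge b_0 = e, \qquad \omega \wedge b_{j+1} = \dbar b_j \quad (j \ge 0). \]
Indeed, $\omega \wedge b_j$ is $\dbar$-closed by induction, so $\omega \wedge \dbar b_j = 0$. Since $t$ is holomorphic, the scalar-valued forms $\beta_j = t \cdot \pi^* b_j$ on $V$ satisfy
\begin{equation}\label{eq:chain}
\omega \wedge \beta_0 = \sigma, \qquad \omega \wedge \beta_{j+1} = \dbar \beta_j \quad (j \ge 0).
\end{equation}
Here $\beta_j$ has type $(p-1-j, j)$, so it vanishes for $j \ge p$.

Next we make every $\beta_j$ $\partial$-closed, by descending induction on $j$. Suppose that $\partial \beta_{j+1} = 0$. Since $\omega$ is closed on $V$, \eqref{eq:chain} gives $\partial\dbar\beta_j = 0$. Thus $\partial\beta_j$ is $d$-closed, and (F1) gives $\partial\beta_j = \partial\dbar\gamma$ with $\gamma$ of type $(p-1-j, j-1)$. If $j = 0$, then $\gamma = 0$ and there is nothing to do. If $j \ge 1$, replace
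\[ \beta_j \ \text{ by } \ \beta_j - \dbar\gamma \qquad \text{and} \qquad \beta_{j-1} \ \text{ by } \ \beta_{j-1} + \omega \wedge \gamma. \]
This preserves \eqref{eq:chain} and makes $\partial\beta_j = 0$.

Finally, write $\beta_0 = \eta + \partial\epsilon$ with $\eta$ holomorphic. The form $\sigma - \omega \wedge \eta = -\partial(\omega \wedge \epsilon)$ is holomorphic and $\partial$-exact, so it is zero by (F1).
\end{proof}

\subsection{The Cyclic Cover}

\begin{proof}[Proof of Theorem~\ref{thm:field}]
Let $n = \dim X$. Take a log resolution $\nu : \tilde X \to X$ of $|mK_X|$, and let $\phi : \tilde X \to \PP^r$ be the resulting morphism. Since $s$ is general, Bertini's theorem gives
\[ \nu^* \operatorname{div}(s) = D + E, \]
where $E$ is the fixed part, $D$ is the pullback of a hyperplane, $D$ is smooth (possibly empty) and shares no component with $E$, and $D + E$ has simple normal crossing support.

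Let $\hat X$ be the normalization of the cover $\{ t^m = \nu^* s \}$ in the total space of $\nu^* K_X$. It has an automorphism $\tau$ with $\tau^* t = \zeta t$, where $\zeta = \exp(2\pi i/m) \ne 1$. Let $V \to \hat X$ be an equivariant projective resolution, and let $\pi : V \to X$ be the induced map. It does not matter if $V$ is disconnected. The image of $t$ under $\pi^* K_X \to K_V$ is a holomorphic $n$-form $\sigma$. It satisfies $\tau^* \sigma = \zeta \sigma$, and $\sigma^m$ is the pullback of the pluricanonical form $s$.

Apply Lemma~\ref{lem:division} with $p = n$, $L = K_X$, and $e = 1 \in H^0(X, \Omega_X^n \otimes K_X^{-1})$. We obtain
\begin{equation}\label{eq:division}
\sigma = \omega \wedge \eta, \qquad \eta \in H^0(V, \Omega_V^{n-1}).
\end{equation}
Since $\omega$ is $\tau$-invariant, we may replace $\eta$ by its component in the $\zeta$-eigenspace of $\tau^*$. Define a rational vector field $v$ on $V$ by $\iota_v \sigma = \eta$. It is $\tau$-invariant, so it descends to a rational vector field on $X$. For every covector $\alpha$ of type $(1,0)$, contracting $\alpha \wedge \sigma = 0$ with $v$ gives
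\begin{equation}\label{eq:contract}
\alpha \wedge \eta = \alpha(v)\, \sigma.
\end{equation}
Taking $\alpha = \omega$ proves (1).

For (2), let $U' \to U$ be the \'etale cover parametrizing $m$-th roots of $s$. It is birational to $V$, and $\sigma$ corresponds to its tautological $n$-form, which has no zeros. The map $U' \rat V$ is defined in codimension one because $V$ is projective, so $\eta$ is regular on $U'$. Hence $v$ is regular on $U'$, and therefore on $U$.

For (3), let $\hat D \subset \hat X$ be the reduced preimage of $D$. Near a point of $D \setminus E$ the cover has equation $t^m = z$, where $z$ is a local equation of $D$. So $\tau$ fixes a dense subset of $\hat D$, and thus acts trivially on $\hat D$. By (F3), the Dolbeault class of $\bar\eta$ is the pullback of a unique class $c \in H^{n-1}(\hat X, \cO_{\hat X})$. We have $\tau^* c = \bar\zeta c$ and $\bar\zeta \ne 1$, so
\[ c|_{\hat D} = 0. \]
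Write the pullback of $D$ to $V$ as $\sum a_j T_j$ with $T_j$ prime, and let $\tilde T_j$ be a resolution of $T_j$. The map $\tilde T_j \to \hat X$ factors through $\hat D$, so $\bar\eta$ is $\dbar$-exact on $\tilde T_j$. The pullback $\theta$ to $V$ of the normalized Fubini--Study form on $\PP^r$ is Poincar\'e dual to $\sum a_j T_j$. By Stokes' theorem,
\[ \int_V \theta \wedge \eta \wedge \bar\eta = \sum_j a_j \int_{\tilde T_j} \eta \wedge \bar\eta = 0. \]
At a point where $\sigma \ne 0$, write $\theta = i \sum_l \alpha_l \wedge \bar\alpha_l$, where the $\alpha_l$ are the pullbacks of a basis of the cotangent space of $\PP^r$. By \eqref{eq:contract},
\[ \theta \wedge \eta \wedge \bar\eta = (-1)^{n-1} i \Big( \sum_l |\alpha_l(v)|^2 \Big) \sigma \wedge \bar\sigma. \]
This is a fixed nonzero constant times a nonnegative form, and its integral is zero. So every $\alpha_l(v)$ vanishes. In other words $d\phi(v) = 0$, which is (3).
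\end{proof}

\section{Splitting Along a Fibration}\label{sec:split}

We now pass from vector fields on the generic fiber of a fibration to a splitting over an open subset of the base. The main case will be the Iitaka fibration.

\begin{prop}\label{prop:split}
Let $\psi : Y \to S$ be a surjective morphism with connected fibers between normal projective varieties, with $Y$ not uniruled. Let $f : Y \rat A$ be a rational map to an abelian variety, and let $W \subset H^0(A, \Omega_A^1)$ be a subspace. Suppose that for each nonzero $\omega \in W$ the generic fiber of $\psi$ has a vector field $v$ with $(f^*\omega)(v) \ne 0$.

Then there are a quotient $q : A \to B$ with connected kernel and $\dim B \ge \dim W$, an isogeny $B' \to B$ with kernel $G$, and a dense open set $S^\circ \subset S$ such that the smooth locus $U$ of $\psi^{-1}(S^\circ)$ is isomorphic over $B$ to $Z^\circ \times^G B'$. Here $Z^\circ$ is the fiber of $q \circ f : U \to B$ over $0$. It is smooth and carries an action of $G$.
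\end{prop}

\begin{proof}
Let $k = \CC(S)$. The generic fiber $F$ is projective and geometrically integral over $k$. Put $\cG = \Aut^0_{F/k}$. If $\cG_{\bar k}$ contained $\mathbb{G}_a$ or $\mathbb{G}_m$, the orbits of that subgroup would make $F_{\bar k}$ uniruled, and then $Y$ would be uniruled. So $\cG$ is an abelian variety by (F4).

By (F5), $f$ is a morphism on the smooth locus of $F$, which $\cG$ preserves. For a geometric point $y$ of this locus, the map $\gamma \mapsto f(\gamma \cdot y) - f(y)$ sends $0$ to $0$, so it is a homomorphism. By rigidity it does not depend on $y$, and is therefore defined over $k$. We have found a homomorphism $h : \cG \to A_k$ with
\begin{equation}\label{eq:equivariant}
f(\gamma \cdot y) = h(\gamma) + f(y).
\end{equation}
The image of $h$ is the closure of its torsion points, and all torsion points of $A(\bar k)$ lie in $A(\CC)$. Hence the image is $B'_k$ for an abelian subvariety $B' \subset A$. Differentiating \eqref{eq:equivariant} gives $(f^*\omega)(v) = \omega(dh(v))$ for $v \in \Lie \cG$. By hypothesis and (F4), no nonzero $\omega \in W$ restricts to zero on $B'$. Thus $\dim B' \ge \dim W$.

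Poincar\'e reducibility over $k$ gives a homomorphism $j : B'_k \to \cG$ such that $h \circ j$ is multiplication by an integer $N \ge 1$. The resulting action of $B'_k$ on $F$ spreads out to an action of $B'$ on $\psi^{-1}(S^\circ)$, for some dense open $S^\circ \subset S$. This action preserves the smooth locus $U$, where
\[ f(b \cdot y) = Nb + f(y). \]

Let $q : A \to B$ be the quotient by an abelian subvariety complementary to $B'$. Then $b \mapsto q(Nb)$ is an isogeny $B' \to B$, and its kernel $G$ preserves the scheme-theoretic fiber $Z^\circ$. The map
\[ Z^\circ \times B' \longrightarrow U \times_B B', \qquad (z, b) \longmapsto (b \cdot z, b), \]
is an isomorphism, with inverse $(y, b) \mapsto ((-b) \cdot y, b)$. Its target is \'etale over $U$, so $Z^\circ$ is smooth. Dividing by $G$ gives $Z^\circ \times^G B' \cong U$.
\end{proof}

\section{Proofs of the Splitting Theorems}

\subsection{The Birational Splitting}

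\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $Y$ be a good minimal model of $X$. Choose $m \ge 2$ such that $mK_Y$ is Cartier and base-point-free, and defines a morphism $\psi : Y \to S$ with connected fibers onto a normal variety. Since $Y$ is terminal, $H^0(X, mK_X) = H^0(Y, mK_Y)$. This space is nonzero, so $Y$ is not uniruled. Let $s$ be a general element of it.

Let $W$ be the span of the $g$ given forms on $A$. For nonzero $\omega \in W$ the form $f^*\omega$ has no zeros, so Theorem~\ref{thm:field} gives a rational vector field $v$ with $(f^*\omega)(v) = 1$. By part (2), $v$ is regular on the smooth locus of $Y_s = \{ s \ne 0 \} \subset Y$, and hence on all of $Y_s$ by normality. The set $Y_s$ is the preimage of a dense open subset of $S$, so it contains the generic fiber of $\psi$. By part (3), $v$ kills $\CC(S)$, which is generated by the ratios $s'/s$. So $v$ is a vector field on the generic fiber.

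Proposition~\ref{prop:split} now gives $q : A \to B$ with $\dim B \ge g$, and a birational map $X \rat Z^\circ \times^G B'$ over $B$. It remains to compactify. Embed $Z^\circ$ in a projective space $\PP$, and take the closure of its image under $z \mapsto (\gamma \cdot z)_{\gamma \in G}$ in $\prod_{\gamma \in G} \PP$. The action of $G$ extends to this closure by permuting the factors. Let $Z$ be an equivariant resolution as in (F2). Since $G$ acts freely on $Z \times B'$, the quotient $X' = Z \times^G B'$ is smooth and projective. It contains $Z^\circ \times^G B'$ as a dense open set.
\end{proof}

\subsection{The Minimal Case}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The birational map $X \rat X'$ of Theorem~\ref{thm:A} is a morphism on an open set $X_1$ whose complement has codimension at least two. Every pluricanonical form on $X$ is pulled back from $X'$, so it vanishes wherever $X_1 \to X'$ is not \'etale. Since $K_X$ is semiample, $X_1 \to X'$ is \'etale. Vector fields on $X'$ therefore pull back to $X_1$ and extend to $X$.

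Through the action of $B'$, every vector field on $B$ lifts to $X'$, and hence to $X$. So Proposition~\ref{prop:split} applies to $q \circ f : X \to B$, with $S$ a point and $W = H^0(B, \Omega_B^1)$. The quotient it produces is $B$ itself, and $U = X$. This is the required isomorphism.

For the last assertion, take $f$ to be the Albanese map and $g$ maximal. The smooth map $X \to B$ supplies $\dim B$ pointwise independent forms, so $\dim B = g$.
\end{proof}

\section{The Uniruled Case}

The absence of zeros entered the proof of Theorem~\ref{thm:A} only through \eqref{eq:division}. We show that this identity survives when the form is known to have no zeros only on a variety that dominates the given one. The choice of $L$ below follows \cite[\S5.2]{Chu24}.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $\varphi : X \rat X_0$ be the fibration. Since $f$ contracts rational curves, it factors through $X_0$. Let $\omega$ be a $1$-form on $X_0$ whose pullback to $X$ has no zeros, and put $n = \dim X_0$. Construct $\pi : V \to X_0$, $t$, and $\sigma$ from a general $s \in H^0(X_0, mK_{X_0})$ as in \S\ref{sec:field}. It suffices to prove \eqref{eq:division} on each component $V_0$ of $V$.

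Since $\varphi$ is defined in codimension one, $\varphi^* K_{X_0}$ extends to a line bundle $L$ on $X$, and $\varphi^* s$ extends to a section of $L^m$. Likewise, pullback of $n$-forms extends to a section $e$ of $\Omega_X^n \otimes L^{-1}$. We have $\omega \wedge e = 0$, because $X_0$ has no nonzero $(n+1)$-forms.

Choose a smooth projective variety $V'$ with surjective morphisms $\pi' : V' \to X$ and $u : V' \to V_0$ such that $\varphi \circ \pi' = \pi \circ u$. Then $u^* t$ defines a rational section $t'$ of $\pi'^* L$. It is regular, because its $m$-th power $\pi'^* \varphi^* s$ is regular. Moreover $t' \cdot \pi'^* e = u^* \sigma$. Lemma~\ref{lem:division} gives $u^* \sigma = \omega \wedge \eta'$ for a holomorphic $(n-1)$-form $\eta'$ on $V'$.

Let $\kappa$ be a K\"ahler class on $V'$ and $d = \dim V' - n$. The pushforward $u_* \kappa^d$ is a positive number $a$. By the projection formula,
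\[ a\,[\sigma] = [\omega] \cup u_*\big( [\eta'] \cup \kappa^d \big) \quad \text{in } H^n(V_0, \CC). \]
The class $u_*([\eta'] \cup \kappa^d)$ has type $(n-1, 0)$, so it equals $a[\eta]$ for a holomorphic form $\eta$. Holomorphic forms are determined by their classes, so $\sigma = \omega \wedge \eta$.
\end{proof}

\end{document}
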